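\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\def\calP{\mathcal{P}}
\def\calF{\mathcal{F}}
\def\calR{\mathcal{R}}
\def\calK{\mathcal{K}}
\newcommand{\SPM}{\mathit{SPM}}

\title{A Short Construction of $L_1$ Shortest Path Maps\\ among Polygonal Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a source point and $h$ pairwise disjoint polygonal obstacles with $n$ vertices in all, Chen and Wang showed how to build an $L_1$ shortest path map of size $O(n)$ in $O(n+h\log h)$ time and $O(n)$ space once the free space is triangulated. Most of their proof is spent on extending the map into the pockets of the free space, which they treat as a weighted geodesic Voronoi problem. We give a short proof of their theorem in which this problem does not arise. We cut the free space along $O(h)$ horizontal segments and then cut each resulting corridor vertically. In every trapezoid so obtained, the distance from the source is the minimum of at most two weighted point distances, and one tree traversal finds each of them. As in the original proof, Mitchell's algorithm is run once, on an instance of size $O(h)$.
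\end{abstract}

\section{Introduction}

Shortest paths around obstacles are a classical subject of computational geometry, and the $L_1$ metric is the usual one in applications such as wire routing. Let $\calP$ be a set of $h\ge1$ pairwise disjoint polygonal obstacles with $n$ vertices in all. The \emph{free space} consists of the points interior to no obstacle. Paths are polygonal and stay in the free space, and lengths are measured in the $L_1$ metric.

Fix a source $s$ in the free space. A \emph{shortest path map} (SPM) divides the free space into cells. Each cell is star-shaped with respect to a point $r$, its \emph{root}, and every point $t$ of the cell has a shortest path from $s$ that ends with the segment $\overline{rt}$. We want a map of size $O(n)$ that returns the distance from $s$ to a query point in $O(\log n)$ time, and a shortest path in further time linear in its number of edges.

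\subsection{Previous Work}

Clarkson, Kapoor, and Vaidya~\cite{CKV} found a single $L_1$ shortest path in $O(n\log^2 n)$ time by searching a sparse graph. Mitchell~\cite{Mi89,Mi92} built the whole map in $O(n\log n)$ time and $O(n)$ space by the continuous Dijkstra method. Inkulu and Kapoor~\cite{IK} found a single path in $O(n+h\log^{1.5}n)$ time with the corridor structure of Kapoor, Maheshwari, and Mitchell~\cite{KMM}.

Chen and Wang~\cite{CW} built the map in $O(T)$ time and $O(n)$ space, where $T=\Omega(n+h\log h)$ is the time needed to triangulate the free space. The best bound then known was $T=O(n+h\log^{1+\epsilon}h)$~\cite{BC}; Chan~\cite{Chan} has since proved $T=O(n+h\log h)$. We know of no other proof of their theorem. They reduce the problem to convex obstacles, shrink these to cores, run Mitchell's algorithm on the cores, and repair the map. They then extend it into regions called bays and canals. A bay requires a linear-time algorithm for a weighted geodesic Voronoi diagram, whose proof maintains fourteen invariants. A canal requires merging two such diagrams along a dividing curve.

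\subsection{Our Results}

We prove the theorem of Chen and Wang with the same time, space, and query bounds (Theorem~\ref{thm:main}). The proof has no hourglasses, cores, or Euclidean shortest paths, and it traces no bisectors. Its geometric basis is the one-line Observation~\ref{obs:proj}.

We use no lemma of~\cite{CW}, but we take the same three tools as given: linear-time decomposition of a simple polygon, planar point location, and Mitchell's algorithm with sources that may start late. They are stated in Section~\ref{sec:pre}.

Several of our ideas come from earlier work. Corridors are due to~\cite{KMM}. For rectilinear domains, Mitchell, Polishchuk, Sysikaski, and Wang~\cite{MPSW} built corridors with axis-parallel doors, and Wang~\cite{Wang} used open and closed corridors of this kind and a reduced domain. Section~\ref{sec:reduced} carries that approach over to arbitrary polygons. Passing a corridor to Mitchell's algorithm as a shortcut is the idea of~\cite[Section~4.2]{CW}. For one source in a simple polygon, Bae and Wang~\cite{BW}, following Schuierer~\cite{Sch}, pass anchor points down a tree of cells. What we add is mainly Lemma~\ref{lem:cones}: a single decomposition, perpendicular to the doors, carries the distance functions of both doors at once. This replaces the algorithms for bays and canals.

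\section{An Overview of the Approach}

We split the free space into $O(h)$ trapezoids and $O(h)$ simple polygons, called corridors. A corridor meets the rest of the free space in one or two horizontal doors. For travel from door to door, it can be replaced by one rectangle or by one fixed path. This leaves a domain $\calK$ of size $O(h)$, whose map Mitchell's algorithm computes (Section~\ref{sec:reduced}).

To extend the map into a corridor, we draw vertical segments from the corridor's vertices and from the points where the map meets its doors. In each resulting trapezoid, the distance from $s$ through a given door has the form $w+|rt|$ for a single point $r$. It remains to compare two such functions per trapezoid (Section~\ref{sec:corridor}).

\section{Preliminaries}\label{sec:pre}

We write $|pq|$ for the $L_1$ distance between two points, and $d_Q(p,q)$ for the length of a shortest path between them within a region $Q$. As in~\cite{CW}, we enclose $s$ and the obstacles in a large rectangle $\calR$, and let $\calF$ be the free space inside it.\footnote{For $t\notin\calR$, let $t'$ be the nearest point of $\calR$. Clamping both coordinates of an $s$-$t$ path to $\calR$ gives an $s$-$t'$ path in $\calF$ that is shorter by at least $|t't|$. So a query for $t$ is a query for $t'$ followed by the segment $\overline{t't}$.} We put $d(t)=d_\calF(s,t)$. We assume general position: obstacles do not touch, and no two of their vertices share a coordinate. Our regions are glued from trapezoids along segments, so a point where a region merely touches itself counts as two vertices.

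An \emph{anchor} is a point $r\in\calF$ together with a path from $s$ to $r$. We denote the length of this path by $w(r)$, and call
\[
c_r(t)=w(r)+|rt|
\]
the \emph{cone} of $r$. Anchors are stored in a tree rooted at $s$, and the path of an anchor is the path of its parent followed by one segment. To build an SPM, we must give each cell an anchor $r$ such that the cell is star-shaped with respect to $r$ and $d=c_r$ on it. Anchors need not be obstacle vertices.

The \emph{projection} of a point on a horizontal or vertical segment is the nearest point of that segment.

\begin{observation}\label{obs:proj}
If $r'$ is the projection of $r$ on $e$, then $|rz|=|rr'|+|r'z|$ for all $z\in e$.
\end{observation}

Indeed, $r'$ lies between $r$ and $z$ in each coordinate. If $r$ is an anchor and $\overline{rr'}\subseteq\calF$, we make $r'$ an anchor with parent $r$. Then $c_{r'}=c_r$ on $e$.

A simple polygon can be triangulated, and its horizontal or vertical trapezoidal decomposition computed, in linear time~\cite{Cha}. A subdivision of size $m$ into simple polygons can be preprocessed in $O(m)$ time for point location in $O(\log m)$ time~\cite{Cha,Kir}. Our last tool is the following.

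\begin{theorem}[Mitchell's algorithm~\cite{Mi89,Mi92}]\label{thm:mitchell}
Let $K$ be a polygonal region with $N$ vertices, which may include interior points. Let some vertices $u$ be sources, with start times $\tau(u)\ge0$, and put $\delta(t)=\min_u\{\tau(u)+d_K(u,t)\}$. In $O(N\log N)$ time and $O(N)$ space, the algorithm computes a subdivision of $K$ of size $O(N)$. Each cell is star-shaped with respect to a vertex $v$, and $\delta(t)=\delta(v)+|vt|$ on it.

The algorithm processes events from a priority queue in nondecreasing order of key. A source $u$ enters only through a start event with key $\tau(u)$. Each vertex $v$ is labeled at an event with key $\delta(v)$. This is either its start event, or the arrival of the wave from a labeled vertex $u$ that sees $v$ and has $\delta(v)=\delta(u)+|uv|$.
\end{theorem}

Mitchell presents the algorithm for sources that start together. Start times need no new mechanism, since every vertex already begins to emit waves at the time of its label. A start event is treated as one more arrival at the vertex, and is ignored if the vertex is already labeled. This is also the form in which~\cite{CW} uses the algorithm.\footnote{The bound $O(N\log N)$, on which~\cite{CW} relies as we do, is that of~\cite{Mi89}. The journal article~\cite{Mi92} describes the method with an analysis that is weaker by a logarithmic factor.}

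\section{Shortest Paths in a Reduced Domain}\label{sec:reduced}

\subsection{Junctions and Corridors}

We start from the \emph{horizontal decomposition} of $\calF$. It is obtained by drawing horizontal segments, called \emph{chords}, left and right from each obstacle vertex through the interior of $\calF$ until they meet the boundary. It can be computed in $O(n+h\log h)$ time, either directly~\cite{Chan} or from a triangulation (Appendix~\ref{app}). There are $O(n)$ trapezoids, each bounded by at most four chords. The dual graph is connected and planar, with one bounded face per obstacle.

Repeatedly delete from the dual graph any node of degree one, except the trapezoid containing $s$. The \emph{junctions} are that trapezoid and the nodes that now have degree at least three. Removing the junctions from the original dual graph leaves components, and the union of the trapezoids of a component is a \emph{corridor}. A chord between a corridor and a junction is a \emph{door}. All of this takes $O(n)$ time.

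\begin{lemma}\label{lem:structure}
There are $O(h)$ junctions, doors, and corridors. Each corridor is a simple polygon with one or two doors.
\end{lemma}

\begin{proof}
In the pruned graph $\sum_v(\deg v-2)=2h-2$ by Euler's formula, and at most one term is negative. Hence there are $O(h)$ junctions, each with at most four doors. The other nodes of the pruned graph have degree two, so they form paths, each attached to junctions by two edges. The deleted nodes form trees, each attached by one edge. Thus every component is a tree attached by one or two edges.
\end{proof}

\subsection{Crossing a Corridor}

We regard the doors of a corridor $C$ as edges of $C$, and take the \emph{vertical} decomposition of $C$. To keep the two decompositions apart, we call its segments \emph{walls} and its trapezoids \emph{columns}. Columns are convex, and their dual graph is a tree. A column \emph{stands on} a door $g$ if its top or bottom side, its \emph{base}, lies in $g$. The columns standing on $g$ form a path in the tree.

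A corridor with two doors is \emph{open} if some column $B$ stands on both, and \emph{closed} otherwise (Fig.~\ref{fig}). Such a column is a rectangle, and it is unique. Otherwise the two paths in the tree would share an edge, and the corresponding wall would join interior points of the two doors, whereas every wall ends at a vertex.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!25] (1.5,0) rectangle (3,2.4);
\draw (0,0)--(4,0)--(5,0.7)--(3,1.4)--(4.5,2.4)--(0.5,2.4)--(-0.3,1.7)--(1.5,1.1)--cycle;
\draw[dashed] (1.5,0)--(1.5,2.4) (3,0)--(3,2.4) (0.5,2.4)--(0.5,1.433) (4,0)--(4,1.05);
\draw[line width=2pt] (0,0)--(4,0) (0.5,2.4)--(4.5,2.4);
\node at (2.25,1.2) {$B$};
\node[below] at (0.8,0) {$g_1$};
\node[above] at (3.8,2.4) {$g_2$};
\begin{scope}[xshift=7cm]
\draw (0,0)--(2,0)--(2.5,1)--(4.2,0.2)--(5.2,2.4)--(3.6,2.4)--(3.2,1.5)--(1.2,2.1)--cycle;
\draw[dashed] (1.2,0)--(1.2,2.1) (2,0)--(2,1.86) (2.5,1)--(2.5,1.71)
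  (3.2,1.5)--(3.2,0.671) (3.6,2.4)--(3.6,0.482) (4.2,0.2)--(4.2,2.4);
\draw[line width=2pt] (0,0)--(2,0) (3.6,2.4)--(5.2,2.4);
\draw[red,very thick] (2,0)--(2.5,1)--(3.6,1)--(3.6,2.4);
\node[below] at (0.8,0) {$g_1$};
\node[below] at (2,0) {$a$};
\node[above] at (4.6,2.4) {$g_2$};
\node[above] at (3.6,2.4) {$b$};
\end{scope}
\end{tikzpicture}
\caption{\footnotesize An open corridor with its rectangle $B$ (left), and a closed corridor with its link from $a$ to $b$ (right). Doors are thick and walls are dashed.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:cross}
Let $C$ be a corridor with doors $g_1$ and $g_2$.
\begin{enumerate}
\item If $C$ is open, every path in $C$ from $g_1$ to $g_2$ meets $B$.
\item If $C$ is closed, we can find in linear time a path in $C$, of some length $\ell$, from a point $a\in g_1$ to a point $b\in g_2$, such that $d_C(p,q)=|pa|+\ell+|bq|$ for all $p\in g_1$ and $q\in g_2$.
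\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ is open, the tree path from a column standing on $g_1$ to one standing on $g_2$ passes through $B$. This gives Part~1.

If $C$ is closed, let $e_1,\dots,e_k$ be the walls on the shortest tree path from the columns standing on $g_1$ to those standing on $g_2$. Let $a\in g_1$ be vertically aligned with $e_1$, and $b\in g_2$ with $e_k$. Put $z_0=a$, and let $z_i$ be the projection of $z_{i-1}$ on $e_i$. Consecutive points of $z_0,z_1,\dots,z_k,b$ lie in a common column, so they form a path in $C$. Let $\ell$ be its length. Clearly $d_C(p,q)\le|pa|+\ell+|bq|$.

Conversely, a path from $p$ to $q$ meets $e_1,\dots,e_k$ in order, at points $y_1,\dots,y_k$. Its length is at least $|py_1|+|y_1y_2|+\dots+|y_kq|$. By the choice of $a$ and $b$ and Observation~\ref{obs:proj},
\begin{align*}
|py_1|&=|pa|+|z_0z_1|+|z_1y_1|,\\
|z_iy_i|+|y_iy_{i+1}|\ge|z_iy_{i+1}|&=|z_iz_{i+1}|+|z_{i+1}y_{i+1}|\qquad(1\le i<k),\\
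|z_ky_k|+|y_kq|\ge|z_kq|&=|z_kb|+|bq|.
\end{align*}
Adding these lines and canceling the terms $|z_iy_i|$ shows that the length is at least $|pa|+\ell+|bq|$.
\end{proof}

We call the path in Part~2 the \emph{link} of $C$.

\subsection{Computing a Shortest Path Map for the Reduced Domain}

The \emph{reduced domain} $\calK$ is the union of the junctions and of the rectangles of the open corridors. It contains $s$ and all doors, and it may be disconnected. We count $s$, the ends of the links, and the corners of the rectangles among its vertices, so it has $O(h)$ vertices. The domain and the links are found in $O(n)$ time.

\begin{lemma}\label{lem:route}
Every $t\in\calK$ has a shortest path from $s$ that consists of paths in $\calK$ and entire links.
\end{lemma}

\begin{proof}
Take a shortest $s$-$t$ path. Outside the junctions it consists of subpaths that each lie in one corridor and begin on a door. Each of them ends on a door, except that the last may end at $t$ in a rectangle. We replace these subpaths without increasing their length.

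A subpath that returns to its own door is replaced by a segment of that door. One that crosses a closed corridor is replaced by the link and two segments of the doors, by Lemma~\ref{lem:cross}(2). In an open corridor, any point $p$ of a door is joined to any $z\in B$ by a path in $\calK$ of length $|pz|$: go along the door, and then vertically. This replaces a subpath that ends in $B$. Applied twice, it also replaces one that crosses the corridor, by Lemma~\ref{lem:cross}(1).
\end{proof}

\begin{lemma}\label{lem:K}
In $O(n+h\log h)$ time and $O(n)$ space, we can compute a map $\SPM(\calK)$ for the function $d$ on $\calK$. It has $O(h)$ edges and uses $O(n)$ anchors, and every vertex $v$ of $\calK$ is an anchor with $w(v)=d(v)$.
\end{lemma}

\begin{proof}
Run Mitchell's algorithm on $\calK$, with $s$ starting at time $0$. Whenever an end $a$ of a link of length $\ell$ is labeled, insert a start event for the other end with key $\delta(a)+\ell$. This key is at least the current one, so the event is in the queue by the time it is due. The run is therefore a run of Theorem~\ref{thm:mitchell} for a fixed set of start times, and it takes $O(h\log h)$ time.

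As each vertex $v$ is labeled, we make it an anchor with $w(v)=\delta(v)$. Its parent is the vertex whose wave reached it. If $v$ was labeled through a link, we instead attach a copy of that link to the anchor at the other end. Each link is copied at most twice, so there are $O(n)$ anchors.

Every value of $\delta$ is thus the length of a path from $s$, and $\delta\ge d$. On the other hand, $\delta(s)=0$, and along a path in $\calK$ or across a link, $\delta$ grows by at most the length traveled. Hence $\delta\le d$ by Lemma~\ref{lem:route}.
\end{proof}

\section{Computing a Shortest Path Map for a Corridor}\label{sec:corridor}

Let $C$ be a corridor with $n'$ vertices. If $C$ is open, its rectangle $B$ is already covered by $\SPM(\calK)$; otherwise, mentions of $B$ below are to be ignored.

The parts of the doors outside $B$ lie on the boundary of $\calK$. Let $m'$ be the number of vertices of $\SPM(\calK)$ on these parts. We add them as vertices of $C$ and recompute the vertical decomposition, in $O(n'+m')$ time. The rectangle $B$ remains a column. Every other column that stands on a door now has its base in a single cell of $\SPM(\calK)$.

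For a door $g$ of $C$ and a point $t\in C$, define
\[
\varphi_g(t)=\min_{p\in g}\,\{d(p)+d_C(p,t)\}.
\]
A shortest path from $s$ to $t$ has a last point on a door of $C$, after which it stays in $C$. Hence
\begin{equation}\label{eq:min}
d(t)=\min_g\varphi_g(t),
\end{equation}
where $g$ ranges over the one or two doors of $C$.

\begin{lemma}\label{lem:cones}
Let $g$ be a door of $C$. In $O(n'+m')$ time we can find, for every column $\Delta\ne B$, an anchor $r\in\Delta$ such that $\varphi_g=c_r$ on $\Delta$.
\end{lemma}

\begin{proof}
First suppose that $\Delta$ stands on $g$. Let $t\in\Delta$, and let $t'$ be its projection on the base. For every $p\in g$,
\[
d(p)+d_C(p,t)\ \ge\ d(p)+|pt'|+|t't|\ \ge\ d(t')+|t't|,
\]
with equality for $p=t'$. Therefore
\begin{equation}\label{eq:base}
\varphi_g(t)=d(t')+|t't|.
\end{equation}
If $\Delta\ne B$, take the root of the cell of $\SPM(\calK)$ that contains the base, and let $r$ be its projection on the base. Then $d=c_r$ on the base, and~\eqref{eq:base} gives $\varphi_g(t)=w(r)+|rt'|+|t't|=c_r(t)$. If $\Delta=B$, then~\eqref{eq:base} shows that on each vertical side of $B$, the function $\varphi_g$ is the cone of that side's corner on $g$.

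We visit the remaining columns by traversing the tree away from those standing on $g$. Suppose we enter $\Delta$ from $\Delta'$ through a wall $e$. On $e$, the function $\varphi_g$ is the cone of a known anchor in $\Delta'$. Let $r$ be the projection of this anchor on $e$, so that $\varphi_g=c_r$ on $e$. Every path in $C$ from $g$ to $\Delta$ meets $e$, and $\Delta$ is convex. So for $t\in\Delta$,
\[
\varphi_g(t)=\min_{z\in e}\{\varphi_g(z)+|zt|\}=\min_{z\in e}\{w(r)+|rz|+|zt|\}=c_r(t).
\]
Each column takes constant time.
\end{proof}

\begin{lemma}\label{lem:extend}
The map $\SPM(\calK)$ can be extended to $C$ in $O(n'+m')$ time, with $O(n'+m')$ new edges and anchors.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cones} to each door. If there is only one, the columns are the cells, by~\eqref{eq:min}. Otherwise each column $\Delta\ne B$ has two anchors $r_1,r_2\in\Delta$, and $d=\min\{c_{r_1},c_{r_2}\}$ on $\Delta$. Split $\Delta$ into the part where $c_{r_1}\le c_{r_2}$ and the part where $c_{r_2}<c_{r_1}$, and discard pieces of zero area. A cone has four linear pieces, so this takes constant time.

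The two parts are star-shaped with respect to $r_1$ and $r_2$, respectively. Indeed, as a point moves straight toward $r_i$, it stays in $\Delta$ and $c_{r_i}$ decreases at unit rate, while the other cone decreases at most at that rate.
\end{proof}

\subsection{Putting the Pieces Together}

Over all corridors, the numbers $n'$ add up to $O(n)$. The numbers $m'$ add up to $O(h)$, because $\SPM(\calK)$ has $O(h)$ vertices and each lies on at most two doors. Lemma~\ref{lem:extend} therefore completes the map in $O(n)$ time. We match the cells on the two sides of each wall or door by merging two sorted lists, and we preprocess the result for point location.

Finally, each anchor gets a pointer to the last ancestor at which its path turns, or to $s$ if there is none. This pointer is computed from the parent's in constant time. To answer a query $t$, we locate its cell, with root $r$, and return $c_r(t)$. The path is obtained by following the pointers from $r$. We have proved the following.

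\begin{theorem}[Chen and Wang~\cite{CW}]\label{thm:main}
Let $s$ be a point among $h$ pairwise disjoint polygonal obstacles with $n$ vertices in all. Given a triangulation of the free space, an $L_1$ shortest path map for $s$ of size $O(n)$ can be built in $O(n+h\log h)$ time and $O(n)$ space. For any query point $t$, it returns the length of a shortest $s$-$t$ path in $O(\log n)$ time, and such a path, with $k$ turns, in $O(k+1)$ further time.
\end{theorem}

If the triangulation is not given, the time is $O(T)$. This is $O(n+h\log^{1+\epsilon}h)$ by~\cite{BC}, and $O(n+h\log h)$ by~\cite{Chan}.

\section{Conclusions}

The Voronoi problem in~\cite{CW} comes from slanted gates: horizontal and vertical bisectors both enter through such a gate, and they collide behind it. Behind a horizontal door, distances propagate vertically by~\eqref{eq:base}, and so no collision has to be resolved. Apart from the initial decomposition, the only step that needs more than linear time is the run of Mitchell's algorithm on $\calK$. A comparably short replacement for that algorithm would be of interest.

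\appendix
\section{Starting from a Triangulation}\label{app}

The algorithms of~\cite{BC,Chan} produce the horizontal decomposition directly. The next lemma is needed only when the input is a triangulation and one does not wish to call them.

\begin{lemma}
Given a triangulation of $\calF$, its horizontal decomposition can be computed in $O(n+h\log h)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
It suffices to find the chord going left from the leftmost vertex of each obstacle. These $h$ chords cut $\calF$ into a simple polygon, whose horizontal decomposition gives that of $\calF$.

Choose $h$ diagonals of the triangulation that connect the obstacles and the boundary of $\calR$ into a tree, and call them \emph{cuts}. They turn $\calF$ into a simple polygon $Q$, in which each cut appears as two edges. Compute the horizontal decomposition of $Q$. Call a point \emph{exposed} if its leftward ray reaches the boundary of $\calF$ without crossing a cut. The chord of an exposed vertex can be read off the decomposition.

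The unexposed points of the cuts form the right sides of those trapezoids of $Q$ whose left and right sides both lie on cuts. There are $O(h)$ such trapezoids: two edges of a simple polygon are the left and right sides of at most one trapezoid, and these pairs form a planar graph on the $2h$ edges. So the exposed points of the cuts form $O(h)$ noncrossing segments.

The ray from an unexposed vertex first meets these segments at the last cut it crosses before reaching the boundary. One plane sweep finds this point for all the rays in $O(h\log h)$ time. A binary search among the trapezoids along that cut then gives the end of the chord. The total time is $O(n+h\log n)=O(n+h\log h)$.
\end{proof}

\end{document}
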